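\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Diag}{Diag}

\title{Approximability of maximum likelihood\\ for determinantal point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fitting a determinantal point process (DPP) to data by maximum likelihood is NP-hard. How well the optimum can be approximated has remained open: the known hardness factor tends to one, while the known approximation factor is unbounded. In this paper, we close this gap up to constants. A diagonal kernel always comes within a factor $2$ of the optimal negative log-likelihood, and there is no polynomial time approximation scheme unless $\mathrm P=\mathrm{NP}$. More precisely, when no item has frequency above $q\le 1/2$, the best achievable factor is $1+\Theta(1/\log(1/q))$. For observations of bounded size, we also prove that the gain in log-likelihood over the independent model is NP-hard to approximate within any constant and, under the Unique Games Conjecture, that the diagonal kernel attains the best possible factor to first order.
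\end{abstract}

\section{Introduction}

A determinantal point process (DPP) on a set of $N$ items is a random subset whose inclusion probabilities are the principal minors of a matrix, called its kernel. Diagonal kernels make the items independent, and off-diagonal entries make them repel each other. These processes originate in the physics of fermions \cite{Mac75}. Because they can be normalized, conditioned and sampled in polynomial time, they have become a standard model for diverse subsets in summarization, search and recommendation \cite{KT12}.

In such applications the kernel is fitted to $m$ observed subsets, usually by maximum likelihood. The objective is not concave, and it is optimized in practice by expectation-maximization \cite{GKFT14}, fixed point iterations \cite{MS15} or sampling \cite{AFAT14}. Its geometry was studied by Brunel, Moitra, Rigollet and Urschel \cite{BMRU17a,BMRU17b}, who derived rates for the maximum likelihood estimator, and later in \cite{FSZ24}. When the data do come from a DPP, a method of moments recovers the kernel under conditions on its entries and cycles \cite{UBMR17}. Robust estimation and the approximation of other laws by DPPs are considered in \cite{Bar26,AH26}.

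Kulesza \cite{Kul12} conjectured that maximizing the likelihood is NP-hard, and this was proved by Grigorescu, Juba, Wimmer and Xie \cite{GJWX22}. They showed that the optimal negative log-likelihood is NP-hard to approximate within a factor $1+\Omega(1/\log^9N)$. They also showed that the diagonal kernel of empirical frequencies achieves a factor $(1+o(1))\log m$, which improves to $1+(1+o(1))/\log N$ when all frequencies are $O(1/N)$. To our knowledge these are the best bounds available. They leave open whether any constant factor is achievable, whether every constant factor above one is achievable, and what the right power of $\log N$ is for small frequencies.

In this paper, we answer all three questions. The diagonal kernel is always a $2$-approximation (Theorem~\ref{ThmDiag}). Our main result is that some constant factor above one is NP-hard and, more generally, that a factor $1+c/\log(1/q)$ is NP-hard when the frequencies are at most $q\le1/2$ (Theorem~\ref{ThmAPX}). This matches the diagonal kernel up to the value of $c$. For observations of bounded size and frequencies $O(1/N)$, we obtain explicit constants (Theorem~\ref{ThmSharp} and Corollary~\ref{CorSharp}). The table summarizes the situation.

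\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{\cite{GJWX22}} & \multicolumn{2}{c}{This paper}\\
Frequencies & achievable & NP-hard & achievable & NP-hard\\ \hline
arbitrary & $(1+o(1))\log m$ & $1+\frac{c}{\log^9N}$ & $2$ & $1+c$\\
$O(1/N)$ & $1+\frac{1+o(1)}{\log N}$ & $1+\frac{c}{\log^9N}$ & unchanged & $1+\frac{1-\log2-\varepsilon}{\log N}$
\end{tabular}
\end{center}
Under the Unique Games Conjecture, the last entry becomes $1+(1-\varepsilon)/\log N$, which is sharp.

One step of our approach uses an idea from \cite{BMRU17a}, which is to control the likelihood by differentiating the identity $\det(I+L)=\sum_J\det(L_J)$. There it gives the local curvature. Here it fixes the diagonal of a good kernel. A finite-difference argument gives a global bound, by revealing an observation one item at a time. Another step resembles an argument of \cite{BMRU17a} that extracts combinatorial information from a sum that has only one nonzero term, because two vertices are joined by only one relevant path. We arrange the data so that a variable and a clause are joined in this way, which lets us read a truth assignment off any nearly optimal kernel.

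Other ingredients are borrowed as well. The link between likelihood, Hadamard's inequality and colorings by vectors is from \cite{GJWX22}. The factor $2$ parallels an entropy inequality of \cite{AOV18}. The reduction behind Theorem~\ref{ThmSharp} follows the long code framework of \cite{KKMO07}, and its use of disjoint colors for $2$-to-$1$ games follows \cite{DMR09,GS13}.

Section~\ref{SecPrelim} recalls the model and states the optimization problem. Section~\ref{SecGeom} gives general bounds on the likelihood and analyzes the diagonal kernel. The hardness results are in Section~\ref{SecHard}, and the appendices contain the technical lemmas.

\subsubsection*{Notation.}
We write $[N]=\{1,\dots,N\}$, and logarithms are natural. For a matrix $A$ and a set $J$ of indices, $A_J$ is the corresponding principal submatrix, with $\det A_\emptyset=1$. The identity matrix is $I$, the positive semidefinite order is $\preceq$, and $\|\cdot\|_F$ is the Frobenius norm. For a random matrix $f$, we set $\|f\|_2^2=\E\|f\|_F^2$.

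A vector- or matrix-valued function $f$ of independent variables $(y_b)_{b\in[R]}$ has an Efron--Stein decomposition $f=\sum_{S\subseteq[R]}f^S$, see \cite[Chapter~8]{OD14}. The component $f^S$ depends only on $(y_b)_{b\in S}$ and has mean zero in each of these variables. Distinct components are orthogonal. We abbreviate $f^{\{b\}}$ to $f^b$.

\section{Determinantal point processes and their likelihood}\label{SecPrelim}

A \emph{kernel} is a real symmetric $N\times N$ matrix $K$ with $0\preceq K\preceq I$. It defines a random set $Z\subseteq[N]$ through $\PP[J\subseteq Z]=\det(K_J)$ for all $J$. The facts below can be found in \cite{KT12}. The complement of $Z$ has kernel $I-K$, distinct diagonal blocks of a block diagonal kernel give independent sets, and
\begin{equation}\label{EqPMF}
p_K(J):=\PP[Z=J]=\big|\det\big(K-\Diag(\mathbf 1_{[N]\setminus J})\big)\big|.
\end{equation}
If $K\prec I$, let $L=K(I-K)^{-1}$. Every $L\succeq0$ arises in this way, and
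\begin{equation}\label{EqL}
p_K(J)=\frac{\det(L_J)}{\det(I+L)},\qquad \det(I+L)=\sum_{J\subseteq[N]}\det(L_J).
\end{equation}

A \emph{data set} is a list of $m$ subsets of $[N]$, with repetitions allowed. Let $X$ be a uniformly random entry of the list. The scaled negative log-likelihood and its optimal value are
\[
\ell(K)=-\E\log p_K(X),\qquad \ell^*=\min_K\ell(K).
\]
A kernel is an \emph{$\alpha$-approximation} if $\ell(K)\le\alpha\ell^*$. The factors in \cite{GJWX22} are the reciprocals of ours. Our hardness results concern the number $\ell^*$. Since $\ell(K)$ can be evaluated efficiently, they also apply to the task of finding a kernel.

\section{Likelihood geometry}\label{SecGeom}

\subsection{Definitions}

The \emph{frequency} of item $i$ is $q_i=\PP[i\in X]$. Items of frequency $0$ or $1$ can be deleted without changing $\ell^*$. Indeed, restricting a kernel to the other items lowers the probability of no observation, and the deleted items can be restored as $1\times1$ blocks. We therefore assume that $0<q_i<1$ for all $i$, and we set
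\[
h_1=\sum_iq_i\log\frac1{q_i},\qquad h_0=\sum_i(1-q_i)\log\frac1{1-q_i}.
\]
The \emph{diagonal kernel} $K_0=\Diag(q_1,\dots,q_N)$ satisfies $\ell(K_0)=h_0+h_1$.

\begin{definition}
A kernel $K$ is \emph{calibrated} if $0\prec K\prec I$ and $K_{ii}=q_i$ for all $i$. Its \emph{directions} $w_1,\dots,w_N$ are the columns of $K^{1/2}$, rescaled to unit length.
\end{definition}

The directions of a calibrated kernel are linearly independent and satisfy
\begin{equation}\label{EqFrame}
K_{ij}=\sqrt{q_iq_j}\,\ip{w_i}{w_j},\qquad \sum_iq_i\,w_iw_i^\top=K\preceq I.
\end{equation}
For $J\subseteq[N]$, let $\Gamma_J$ be the Gram matrix of $(w_j)_{j\in J}$, and let $\Pi_J$ be the orthogonal projection onto their span. The \emph{deficit} of $J$ is
\[
D(J)=-\log\det\Gamma_J+\sum_{i=1}^Nq_i\,\|(I-\Pi_J)w_i\|^2 .
\]
For any ordering $j_1,\dots,j_r$ of $J$, the Gram--Schmidt process and the inequality $-\log(1-x)\ge x$ give
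\begin{equation}\label{EqGS}
-\log\det\Gamma_J\ge\sum_{s=1}^r\|\Pi_{\{j_1,\dots,j_{s-1}\}}w_{j_s}\|^2 .
\end{equation}
In particular, both terms of the deficit are nonnegative.

\subsection{Calibrated kernels}

The next lemma is a form of the score equation that is known from \cite{BMRU17b,GJWX22}.

\begin{lemma}\label{LemCal}
The value $\ell^*$ is the infimum of $\ell$ over calibrated kernels.
\end{lemma}
\begin{proof}
By continuity, $\ell^*$ is the infimum over kernels with $0\prec K\prec I$, that is, over $L\succ0$. Fix such an $L$. For $\theta\in\R^N$, replace $L_{ij}$ by $e^{(\theta_i+\theta_j)/2}L_{ij}$. By \eqref{EqL}, the log-likelihood becomes
\[
\E\log\det(L_X)+\sum_iq_i\theta_i-\log\sum_J\det(L_J)\,e^{\sum_{j\in J}\theta_j}.
\]
All principal minors of $L$ are positive, so this is at most a constant plus $\sum_i(q_i\theta_i-\max(\theta_i,0))$. Hence it tends to $-\infty$ as $\|\theta\|\to\infty$, and it has a maximizer. At the maximizer, the derivative in $\theta_i$ is $q_i-\PP[i\in Z]=0$. The resulting kernel is calibrated and is at least as good as the original one.
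\end{proof}

\begin{lemma}\label{LemDef}
Every calibrated kernel satisfies $\ell(K)\ge h_1+\E D(X)$.
\end{lemma}
\begin{proof}
Fix $J$ and let $S$ be the Schur complement of $K_J$ in $K$. It is the Gram matrix of the vectors $\sqrt{q_i}\,(I-\Pi_J)w_i$ for $i\notin J$, and $0\preceq S\preceq I$. By \eqref{EqPMF},
\[
p_K(J)=\det(K_J)\det(I-S)\le\det(K_J)\,e^{-\Tr S}=e^{-D(J)}\prod_{j\in J}q_j .
\]
Take logarithms and average over $J=X$.
\end{proof}

\subsection{The diagonal kernel}

\begin{theorem}\label{ThmDiag}
For every data set, $\ell(K_0)\le2\ell^*$. If all frequencies are at most $q<1$, then also $\ell(K_0)\le\big(1+1/\log(1/q)\big)\ell^*$.
\end{theorem}
\begin{proof}
Lemmas~\ref{LemCal} and~\ref{LemDef} give $\ell^*\ge h_1$. Complementing every observation and replacing $K$ by $I-K$ preserves the likelihood and exchanges $h_0$ with $h_1$. Hence $\ell^*\ge h_0$ too, which proves the first claim. For the second, $h_0\le\sum_iq_i$ and $h_1\ge\log(1/q)\sum_iq_i$.
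\end{proof}

The second bound is essentially that of \cite{GJWX22}. The factor $2$ is attained by the data set $\{1\},\{2\}$, for which $\ell^*=\log 2$.

\section{Hardness of approximation}\label{SecHard}

\subsection{Arbitrary frequencies}

A 3CNF-5 formula has three literals on distinct variables in each clause, and each variable occurs in exactly five clauses. We use the following consequence of the PCP theorem \cite[Proposition~2.1.2]{Fei98}. There is $\varepsilon_0>0$ such that it is NP-hard to distinguish satisfiable 3CNF-5 formulas from those in which every assignment violates at least an $\varepsilon_0$ fraction of the clauses.

\begin{theorem}\label{ThmAPX}
There is an absolute constant $c>0$ such that, for every integer $t\ge1$, it is NP-hard to approximate $\ell^*$ within a factor $1+c/\log(2t)$ on data sets whose frequencies are all at most $1/t$. In particular, the problem has no polynomial time approximation scheme unless $\mathrm P=\mathrm{NP}$.
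\end{theorem}
\begin{proof}
\emph{Construction.} Take a 3CNF-5 formula with $n$ variables, and let $W$ be the set of its $2n$ literals. Our items are the elements of $W$, one item $\hat x$ for each variable $x$, one item $\hat C$ for each clause $C$, and some fillers. A \emph{gadget} is a pair $(P,Q)$, where $P\subseteq W$ and $Q$ is a set of $|P|$ items outside $W$. There are three kinds:
\begin{itemize}
\item for each variable $x$, a variable gadget with $P=\{x,\neg x\}$ and $\hat x\in Q$;
\item for each clause $C$, a clause gadget in which $P$ is the set of three literals of $C$, and $\hat C\in Q$;
\item for each clause $C$ on the variables $x,y,z$, a link gadget in which $P$ is the set of all six literals on $x,y,z$, and $\hat x,\hat y,\hat z,\hat C\in Q$.
\end{itemize}
The remaining places in each $Q$ are taken by fillers that belong to no other gadget. There are fewer than $13n$ items in all. We call the items $\hat x$ and $\hat C$ \emph{main}. For a main item $i$, let $P(i)$ be the set $P$ of its variable or clause gadget.

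Each variable is involved in $11$ gadgets, so a gadget shares a variable with at most $30$ others. We may therefore split the gadgets greedily into $31$ classes, so that gadgets of one class share no variable. Within a class, the sets $P$ are disjoint and so are the sets $Q$. Label the gadgets by distinct nonzero vectors of $\mathbb F_2^r$, where $2^r=O(n)$.

Define a random set $Y$ as follows. With probability $1/2$, let $Y=W$. Otherwise, choose a class and a vector of $\mathbb F_2^r$ uniformly. Starting from $W$, replace $P$ by $Q$ for each gadget of that class whose label has inner product $1$ with the vector. Given the class, these decisions are pairwise independent fair bits. Each gadget is applied with probability $1/124$, so $p_i:=\PP[i\in Y]$ lies in $[1/124,1)$ for every item. Moreover, for a main item $i$,
\begin{equation}\label{EqCo}
\PP[i\in Y,\ a\in Y]\ge1/248\qquad\text{for all }a\in W\setminus P(i).
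\end{equation}
Indeed, it suffices that the variable or clause gadget of $i$ be applied, and that the gadget of the same class that removes $a$, if there is one, not be applied.

Finally, make $t$ copies of every item. Split the items into three groups: the literals, the items $\hat x$, and the rest. Draw $\theta_1,\theta_2,\theta_3$ uniformly from $[t]$, independently of each other and of $Y$. The observation $X$ contains copy number $\theta_g$ of each item of $Y$ in group $g$. The data set lists all $O(nt^3)$ equally likely outcomes. Each copy of $i$ has frequency $p_i/t\le1/t$, and since $|X|=2n$,
\begin{equation}\label{EqH1}
h_1\le2n\log(124t).
\end{equation}

\emph{Completeness.} Fix a satisfying assignment. Color each literal by itself, each $\hat x$ by the false literal on $x$, and each $\hat C$ by a true literal of $C$. In every gadget, the main items of $Q$ receive distinct colors from $P$. Color the fillers so that the coloring maps $Q$ bijectively to $P$, and let copies inherit colors. Every observation then contains exactly one element of each color, so the frequencies sum to one in each color.

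Let $K_{ij}=\sqrt{q_iq_j}$ if $i$ and $j$ have the same color, and $K_{ij}=0$ otherwise. The blocks of $K$ are projections of rank one. Hence $K$ is a kernel, $p_K(X)=\prod_{i\in X}q_i$, and $\ell^*\le h_1$.

\emph{Soundness.} Let $K$ be calibrated and write $\E D(X)=\eta n$. We construct an assignment that violates $O(\eta n)$ clauses, where all implied constants are absolute. For an item $i$ in group $g$, let $w_i$ now denote the direction of its copy number $\theta_g$. We use $\Pi_J$ and $D(J)$ accordingly for sets $J$ of items. Expectations are over $Y$ and $\theta=(\theta_1,\theta_2,\theta_3)$.

Since $Y=W$ with probability at least $1/2$, we have $\E D(W)\le2\eta n$. Let $(e_a)_{a\in W}$ be the Gram--Schmidt orthonormalization of $(w_a)_{a\in W}$, which depends only on $\theta_1$. If $\phi\in[0,\pi/2]$ is the angle between $e_a$ and $w_a$, then $\|e_a-w_a\|^2=2-2\cos\phi\le2\sin^2\phi$. By \eqref{EqGS} and the second term of the deficit,
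\begin{equation}\label{EqStep1}
\E\sum_{a\in W}\|e_a-w_a\|^2\le4\eta n,\qquad
\E\sum_{i\notin W}p_i\,\|(I-\Pi_W)w_i\|^2\le2\eta n .
\end{equation}

Next, let $Y_0=Y\cap W$ and $Y_1=Y\setminus W$. For $a\in Y_0$, set $z_a=(I-\Pi_{Y_0})e_a=(I-\Pi_{Y_0})(e_a-w_a)$. Then $\ip{e_a}{w_i}=\ip{e_a}{\Pi_{Y_0}w_i}+\ip{z_a}{w_i}$, so Bessel's inequality yields
\[
\sum_{i\in Y_1}\sum_{a\in Y_0}\ip{e_a}{w_i}^2\le2\sum_{i\in Y_1}\|\Pi_{Y_0}w_i\|^2+2\sum_{a\in Y_0}\sum_{i\in Y_1}\ip{z_a}{w_i}^2 .
\]
The first sum on the right is at most $D(Y)$, by \eqref{EqGS} with $Y_0$ ordered first. For the second, condition on $Y$ and $\theta_1$, which determine $z_a$. By \eqref{EqFrame} and $p_i\ge1/124$, the conditional expectation of $\sum_{i\in Y_1}w_iw_i^\top$ is at most $124I$. Also, $\|z_a\|\le\|e_a-w_a\|$. By \eqref{EqStep1}, the left side therefore has expectation $O(\eta n)$.

For a main item $i$, let $r_i$ be the squared distance from $w_i$ to the span of $\{e_a:a\in P(i)\}$, that is,
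\[
r_i=\|(I-\Pi_W)w_i\|^2+\sum_{a\in W\setminus P(i)}\ip{e_a}{w_i}^2 .
\]
Since $Y$ is independent of $\theta$, the preceding bound, \eqref{EqCo} and \eqref{EqStep1} give $\E\sum_ir_i=O(\eta n)$.

For a clause $C$, let $s_C$ be the largest value of $\ip{w_{\hat C}}{w_{\hat x}}^2$ over its variables $x$. Apply \eqref{EqGS} with the items $\hat C$ ordered last. It shows that $D(Y)$ is at least the sum of $s_C$ over the clauses whose link gadget is applied. Hence $\E\sum_Cs_C\le124\eta n$. We can thus fix a value of $\theta$ for which
\begin{equation}\label{EqSmall}
\sum_{i\text{ main}}r_i+\sum_Cs_C=O(\eta n).
\end{equation}

For each variable $x$, declare false a literal $a\in\{x,\neg x\}$ that maximizes $\ip{e_a}{w_{\hat x}}^2$. Suppose that a clause $C$ is violated, and that $r_{\hat C}$ and the three numbers $r_{\hat x}$ of its variables are at most $1/100$. Some literal $a$ of $C$ satisfies $\ip{e_a}{w_{\hat C}}^2\ge0.99/3$. Let $x$ be its variable. As $a$ is false, $\ip{e_a}{w_{\hat x}}^2\ge0.99/2$.

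Project $w_{\hat C}$ and $w_{\hat x}$ onto the spans that define $r_{\hat C}$ and $r_{\hat x}$. Each vector moves by at most $1/10$. Since $P(\hat C)\cap P(\hat x)=\{a\}$, the inner product of the two projections has a single term, and no cancellation can occur. Therefore
\[
|\ip{w_{\hat C}}{w_{\hat x}}|\ge|\ip{e_a}{w_{\hat C}}\ip{e_a}{w_{\hat x}}|-\frac2{10}\ge\frac{0.99}{\sqrt6}-\frac2{10}>\frac1{10},
\]
and $s_C>1/100$. So for every violated clause, one of its five associated terms in \eqref{EqSmall} exceeds $1/100$. Each term is associated with at most five clauses, and thus $O(\eta n)$ clauses are violated.

If every assignment violates an $\varepsilon_0$ fraction of the $5n/3$ clauses, it follows that $\eta\ge c_0$ for an absolute constant $c_0>0$. Lemmas~\ref{LemCal} and~\ref{LemDef} then give $\ell^*\ge h_1+c_0n$. We conclude by \eqref{EqH1}, since $\log(124t)\le7\log(2t)$.
\end{proof}

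Taking $t=\lceil1/q\rceil$ and comparing with Theorem~\ref{ThmDiag} shows that, unless $\mathrm P=\mathrm{NP}$, the best factor for frequencies at most $q\le1/2$ is $1+\Theta(1/\log(1/q))$. The reduction runs in time polynomial in $n$ and $t$, and $N\le13nt$. Hence $t$ may also grow polynomially with $n$, which covers frequencies as small as $N^{-1+\gamma}$ for any fixed $\gamma>0$.

\subsection{Observations of bounded size}

We now turn to frequencies of order $1/N$. A \emph{$d$-to-$1$ game} consists of a bipartite multigraph $(U,V,E)$, an integer $R$, and a bijection $\beta_e:[dR]\to[R]\times[d]$ for each edge $e$. A labeling assigns $b_u\in[R]$ to each $u\in U$ and $a_v\in[dR]$ to each $v\in V$. It satisfies the edge $e=(u,v)$ if $\beta_e(a_v)\in\{b_u\}\times[d]$. The \emph{value} of the game is the largest fraction of edges that a labeling can satisfy. Consider the following statement.

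\begin{quote}
$(\mathrm G_d)$\quad For every $\delta>0$ there is $R$ such that it is NP-hard to distinguish $d$-to-$1$ games with parameter $R$ and value at least $1-\delta$ from those with value at most $\delta$.
\end{quote}

Statement $(\mathrm G_2)$ is the $2$-to-$1$ Games Theorem with imperfect completeness \cite{KMS17,DKKMS18a,DKKMS18b,BKS19,KMS23}. Statement $(\mathrm G_1)$ is the Unique Games Conjecture \cite{Kho02}, which we use only as a hypothesis. By Lemma~\ref{LemReg}, we may assume in both that the multigraph is regular.

\begin{theorem}\label{ThmSharp}
Let $d\in\{1,2\}$ and assume $(\mathrm G_d)$. For every $\varepsilon>0$ and every sufficiently large $k$, the following holds. Given a data set of $k$-element subsets of $[N]$ in which every frequency equals $k/N$, it is NP-hard to distinguish between
\[
\frac{\ell^*}k\le\log\frac Nk+(d-1)\log2+\varepsilon
\qquad\text{and}\qquad
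\frac{\ell^*}k\ge\log\frac Nk+1-\varepsilon .
\]
\end{theorem}
\begin{proof}
We choose $\eta\in(0,1/2)$ small in terms of $\varepsilon$, then $k\ge\eta^{-2}$ large in terms of $\eta$, and then $\delta$ small in terms of $\eta$ and $k$.

\emph{Construction.} Let $M=dk$. A \emph{column} is a random sequence $(\xi_1,\dots,\xi_k)$ of elements of $[M]^d$, generated as follows. Cut a uniformly random permutation of $[M]$ into $k$ consecutive $d$-tuples. If $d=2$, overwrite the second entry of each pair by the first, independently with probability $1/M$. The sequence is exchangeable, each $\xi_j$ is uniform on $[M]^d$, and different $\xi_j$ have no entry in common.

The ground set is $V\times[M]^{dR}\times[k^2]$. To generate an observation, draw independently
\begin{itemize}
\item a uniform vertex $u\in U$, together with $k$ independent uniform edges $e_j=(u,v_j)$ at $u$;
\item $R$ independent columns $(\xi_1^b,\dots,\xi_k^b)$, for $b\in[R]$;
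\item a uniform sequence of distinct tags $\theta_1,\dots,\theta_k\in[k^2]$.
\end{itemize}
View $y_j=(\xi_j^b)_{b\in[R]}$ as a map from $[R]\times[d]$ to $[M]$, and let
\[
Y_j=(v_j,\ y_j\circ\beta_{e_j},\ \theta_j),\qquad X=\{Y_1,\dots,Y_k\}.
\]
The tags make the $Y_j$ distinct. Each $Y_j$ is uniform on the ground set, so every frequency equals $q=k/N$. Since $k$ and $R$ are constants and the multigraph is regular, this law is that of a data set of polynomial size.

\emph{Completeness.} Fix a labeling that satisfies a $1-\delta$ fraction of the edges, and give the item $(v,x,\theta)$ the color $x(a_v)$. Each color has $N/M$ items. With probability at least $1-k\delta$, all the edges $e_j$ are satisfied. In that case the color of $Y_j$ is an entry of $\xi_j^{b_u}$, so the $k$ colors are distinct.

For $\lambda\ge1$, let $L=\eta qI+L'$, where $L'_{ij}=\lambda dq$ if $i$ and $j$ have the same color, and $L'_{ij}=0$ otherwise. The matrix $L'$ has $M$ nonzero eigenvalues, all equal to $\lambda$, so $\det(I+L)\le(1+\lambda)^Me^{\eta k}$. We always have $\det(L_X)\ge(\eta q)^k$, and $\det(L_X)\ge(\lambda dq)^k$ when the colors are distinct. By \eqref{EqL},
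\[
\frac{\ell^*}k\le\log\frac1q+d\log(1+\lambda)-\log(\lambda d)+\eta+k\delta\log\frac{\lambda d}\eta .
\]
Taking $\lambda=1/\eta$ if $d=1$ and $\lambda=1$ if $d=2$ gives the first inequality of the theorem.

\emph{Soundness.} Assume that the game has value at most $\delta$, and let $K$ be calibrated, with directions $w_i$. For $A\succ0$ and a set $J$ of items, define
\[
F(A,J)=\det(A)\,\det\big(\ip{w_i}{A^{-1}w_j}\big)_{i,j\in J}.
\]
Lemma~\ref{LemF} lists the properties of $F$ and of the associated matrices $B(A,J)$. Since $L=K^{1/2}(I-K)^{-1}K^{1/2}$, equation \eqref{EqL} reads $p_K(X)=q^kF(I-K,X)$. By Lemma~\ref{LemCal}, it suffices to prove that
\begin{equation}\label{EqGoal}
\E\log F(I-K,X)\le-k\big(1-O(\eta\log(1/\eta))\big).
\end{equation}
We do so in three steps.

\emph{Step 1: revealing the observation one item at a time.} Define
\[
H_v(x)=\E_\theta\big[w_{(v,x,\theta)}w_{(v,x,\theta)}^\top\big],\qquad
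G_u(y)=\E_{e=(u,v)}\big[H_v(y\circ\beta_e)\big],\qquad
K_u=k\,\E_y\big[G_u(y)\big],
\]
where the tag $\theta$, the edge $e$ at $u$, and $y$ are uniform. The matrices $H_v(x)$ and $G_u(y)$ are positive semidefinite with trace one, and $\E_uK_u=K$ by \eqref{EqFrame}. Let $T=\lfloor(1-\eta)k\rfloor$. For $0\le s\le T$, set
\[
K_u'=(1-\eta)K_u+\eta K,\qquad A_s=I-K+(1-s/k)K_u',\qquad X_s=\{Y_1,\dots,Y_s\}.
\]
Because $1-s/k\ge\eta$ and $\eta<1/2$,
\begin{equation}\label{EqAs}
A_s\succeq\eta K_u',\qquad A_s\succeq\eta^2(I+K_u).
\end{equation}

We have $\E_uA_0=I$, so the concavity of $\log\det$ gives
\begin{equation}\label{EqStart}
\E\log F(A_0,X_0)=\E\log\det A_0\le0 .
\end{equation}
At the other end, $F$ is nondecreasing in its matrix argument. By \eqref{EqAs} and Lemma~\ref{LemF}, adding an item multiplies $F(A_T,\cdot)$ by at most $\eta^{-2}$. Hence
\begin{equation}\label{EqEnd}
\log F(I-K,X)\le\log F(A_T,X_T)+2(k-T)\log(1/\eta).
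\end{equation}

For $1\le s\le T$, let $B_s=B(A_s,X_{s-1})$. Since $A_{s-1}=A_s+K_u'/k$, Lemma~\ref{LemF} gives
\[
\Delta_s:=\log\frac{F(A_s,X_s)}{F(A_{s-1},X_{s-1})}=\log\ip{w_{Y_s}}{B_sw_{Y_s}}-\log\det(I+B_sK_u'/k).
\]
By $0\preceq B_s\preceq A_s^{-1}$ and \eqref{EqAs}, the eigenvalues of $B_sK_u'/k$ lie between $0$ and $1/(\eta k)\le\eta$. On that range $\log(1+x)\ge(1-\eta)x$, so
\[
\log\det(I+B_sK_u'/k)\ge(1-\eta)^2\Tr(B_sK_u/k).
\]

Condition on $u$ and on all $e_j,y_j,\theta_j$ with $j<s$, which determine $B_s$. Then $e_s$, $y_s$ and $\theta_s$ are independent, $e_s$ is a uniform edge at $u$, and $\theta_s$ has density at most $k/(k-1)\le1/(1-\eta)$ with respect to a uniform tag. The conditional mean of $\ip{w_{Y_s}}{B_sw_{Y_s}}$ is therefore at most $\Tr(B_s\bar G_s)/(1-\eta)$, where
\[
\bar G_s=\E\big[G_u(y_s)\mid u,y_1,\dots,y_{s-1}\big].
\]
Using $\log z\le\alpha z-1-\log\alpha$ with $\alpha=(1-\eta)^3$, we obtain
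\begin{equation}\label{EqInc}
\E\Delta_s\le-1-3\log(1-\eta)+\big|\E\Tr\big(B_s(\bar G_s-K_u/k)\big)\big| .
\end{equation}

\emph{Step 2: reduction to components of degree one.} The matrix $A_s$ depends only on $u$, and $\E[\bar G_s\mid u]=K_u/k$. We may thus replace $B_s$ by $B_s-A_s^{-1}$ in the last term of \eqref{EqInc}. Let $S_u=(I+K_u)^{1/2}$. By Lemma~\ref{LemF} and \eqref{EqAs}, the matrix $S_u(A_s^{-1}-B_s)S_u$ has rank at most $k$ and operator norm at most $\eta^{-2}$. By the Cauchy--Schwarz inequality, the last term of \eqref{EqInc} is at most
\begin{equation}\label{EqErr}
\eta^{-2}\sqrt k\,\big\|S_u^{-1}(\bar G_s-K_u/k)S_u^{-1}\big\|_2 .
\end{equation}

Fix $u$ and let $f_u(y)=S_u^{-1}G_u(y)S_u^{-1}$. This is a function of $R$ independent variables that are uniform on $[M]^d$, and
\begin{equation}\label{EqFu}
f_u\succeq0,\qquad\Tr f_u\le1,\qquad\E_yf_u\preceq I/k.
\end{equation}
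In particular, $\|f_u\|_2\le1$. Set $\omega_u=\sum_b\|f_u^b\|_2^2$.

The columns are independent, so conditioning on $y_1,\dots,y_{s-1}$ acts separately on each of the $R$ variables, and it preserves the orthogonality of the Efron--Stein components. By Lemma~\ref{LemCol}, it multiplies $\|f_u^S\|_2^2$ by at most $\rho^{|S|}$, where $\rho=5/(\eta k)<1$. Hence
\[
\big\|S_u^{-1}(\bar G_s-K_u/k)S_u^{-1}\big\|_2^2\le\rho\,\E_u\omega_u+\rho^2,
\]
and \eqref{EqErr} is at most
\begin{equation}\label{EqErr2}
\eta^{-2}\Big(\frac5\eta\,\E_u\omega_u+\frac{25}{\eta^2k}\Big)^{1/2}.
\end{equation}

\emph{Step 3: decoding a labeling.} Let $\tau=1/(kM^d)$. Call $u$ \emph{bad} if $\|G_u^b\|_2^2>\tau$ for some $b\in[R]$. Suppose that $u$ is not bad. Since $S_u^{-1}$ is a contraction and $f_u^b$ is a function on $M^d$ equally likely points, we have $\|f_u^b\|_F^2\le M^d\tau=1/k$ everywhere. Lemma~\ref{LemLevel} and \eqref{EqFu} then give $\omega_u\le(4/k)^{1/3}$.

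We show that few vertices are bad. Decompose $H_v$ with respect to its $dR$ variables, and let
\[
\iota_v(a)=\sum_{S\ni a,\ |S|\le d}\|H_v^S\|_2^2,\qquad\text{so that}\qquad\sum_a\iota_v(a)\le d .
\]
For an edge $e=(u,v)$, let $\Phi_e(b)=\beta_e^{-1}(\{b\}\times[d])$. The component of index $b$ of $y\mapsto H_v(y\circ\beta_e)$ is the sum of the $H_v^S$ over nonempty $S\subseteq\Phi_e(b)$. By Jensen's inequality,
\[
\|G_u^b\|_2^2\le\E_{e=(u,v)}\sum_{a\in\Phi_e(b)}\iota_v(a).
\]
Give each bad $u$ a label $b$ that witnesses its badness. Give each $v$ a random label, equal to $a$ with probability at least $\iota_v(a)/d$. In expectation, this satisfies at least a $\tau/d$ fraction of the edges at every bad vertex. So the fraction of bad vertices is at most $d\delta/\tau$, which is at most $1/k$ for small $\delta$.

As $\omega_u\le1$ for all $u$, we get $\E_u\omega_u\le(4/k)^{1/3}+1/k$. For large $k$, the quantity \eqref{EqErr2} is then at most $\eta$, and \eqref{EqInc} becomes $\E\Delta_s\le-1+O(\eta)$. Summing over $s\le T$ and using \eqref{EqStart} and \eqref{EqEnd} proves \eqref{EqGoal}.
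\end{proof}

On the data sets of Theorem~\ref{ThmSharp}, the diagonal kernel achieves the factor $1+1/\log(N/k)$. The next corollary shows that little or nothing can be gained over it. Its last part concerns $\ell(K_0)-\ell^*$, which is the scaled log-likelihood ratio statistic for testing independence within the DPP model.

\begin{corollary}\label{CorSharp}
Let $\varepsilon>0$. For all sufficiently large $k$, the following hold on data sets of $k$-element sets with all frequencies equal to $k/N$.
\begin{itemize}
\item[(i)] It is NP-hard to approximate $\ell^*$ within a factor $1+(1-\log2-\varepsilon)/\log N$.
\item[(ii)] Under the Unique Games Conjecture, it is NP-hard to approximate $\ell^*$ within a factor $1+(1-\varepsilon)/\log N$.
\item[(iii)] It is NP-hard to approximate $\ell(K_0)-\ell^*$ within a factor $1/\varepsilon$.
\end{itemize}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{ThmSharp} with a small $\varepsilon'$ in place of $\varepsilon$. For $k\ge3$, the ratio of its two thresholds is at least $1+(1-(d-1)\log2-2\varepsilon')/\log N$. The cases $d=2$ and $d=1$ give (i) and (ii).

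For (iii), take $d=2$. We have $h_1=k\log(N/k)$ and $k-k^2/N\le h_0\le k$, and $N\ge k^2$ in the construction. So $\ell(K_0)-\ell^*$ is at least $(1-\log2-\varepsilon')k-1$ in the first case of the theorem, and at most $\varepsilon'k$ in the second.
\end{proof}

Parts (i) and (iii) are unconditional. All our proofs also apply to complex Hermitian kernels, with adjoints in place of transposes and squared moduli in place of squares. Two constants are left undetermined: the exact threshold for arbitrary data, which lies between $1+c$ and $2$, and the exact constant in (i) in the absence of the Unique Games Conjecture.

\appendix

\section{A determinantal polynomial and its derivatives}

Let $w_1,\dots,w_N\in\R^N$ be linearly independent, and let $W_J$ be the matrix with columns $(w_j)_{j\in J}$. For $A\succ0$, set
\begin{align*}
F(A,J)&=\det(A)\det(W_J^\top A^{-1}W_J),\\
B(A,J)&=A^{-1}-A^{-1}W_J(W_J^\top A^{-1}W_J)^{-1}W_J^\top A^{-1},
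\end{align*}
with $F(A,\emptyset)=\det A$ and $B(A,\emptyset)=A^{-1}$. By the identity in \eqref{EqL}, $F(A,J)$ is the mixed derivative at $z=0$, in the variables $(z_j)_{j\in J}$, of $\det(A+\sum_jz_jw_jw_j^\top)$. Polynomials of this form are also central in \cite{MSS15}.

\begin{lemma}\label{LemF}
Write $B=B(A,J)$. Then:
\begin{itemize}
\item[(i)] $0\preceq B\preceq A^{-1}$, and $A^{-1}-B$ has rank $|J|$;
\item[(ii)] $F(A,J\cup\{i\})=F(A,J)\,\ip{w_i}{Bw_i}$ for $i\notin J$;
\item[(iii)] $F(A+H,J)=F(A,J)\det(I+BH)\ge F(A,J)$ for $H\succeq0$.
\end{itemize}
\end{lemma}
\begin{proof}
The matrix $A^{1/2}BA^{1/2}$ is the orthogonal projection onto the orthogonal complement of the columns of $A^{-1/2}W_J$, which gives (i). Part (ii) is the Schur complement formula.

For (iii), let the columns of $O$ be an orthonormal basis of the orthogonal complement of the columns of $W_J$. The range of the above projection is spanned by the columns of $A^{1/2}O$, so $B=O(O^\top AO)^{-1}O^\top$. Jacobi's formula for complementary minors gives $F(A,J)=\det(W_J^\top W_J)\det(O^\top AO)$. Therefore
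\[
\frac{F(A+H,J)}{F(A,J)}=\det\big(I+(O^\top AO)^{-1}O^\top HO\big)=\det(I+BH),
\]
and this is at least one because $B$ and $H$ are positive semidefinite.
\end{proof}

\section{Auxiliary lemmas}

\begin{lemma}\label{LemCol}
Let $(\xi_1,\dots,\xi_k)$ be a column as in the proof of Theorem~\ref{ThmSharp}, and let $1\le s\le(1-\eta)k$. If $\varphi:[M]^d\to\R$ has mean zero, then
\[
\E\big[\E[\varphi(\xi_s)\mid\xi_1,\dots,\xi_{s-1}]^2\big]\le\frac5{\eta k}\,\E\varphi(\xi_1)^2 .
\]
\end{lemma}
\begin{proof}
By exchangeability, the conditional expectation is unchanged if $\varphi(\xi_s)$ is replaced by the average of $\varphi(\xi_s),\dots,\varphi(\xi_k)$. This average has at least $\eta k$ terms. By Jensen's inequality, the left side is at most $\E\varphi(\xi_1)^2/(\eta k)+|\E\varphi(\xi_1)\varphi(\xi_2)|$.

Given $\xi_1$ and the equality pattern of $\xi_2$, which are independent, the tuple $\xi_2$ is uniform among those with that pattern that avoid the entries of $\xi_1$. Hence the law of $\xi_2$ given $\xi_1$ is always within total variation distance $d^2/M\le2/k$ of uniform. Let $\mu$ be the joint law of $(\xi_1,\xi_2)$, which is symmetric. Then
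\[
|\E\varphi(\xi_1)\varphi(\xi_2)|\le\sum_{z,z'}\big|\mu(z,z')-M^{-2d}\big|\,\frac{\varphi(z)^2+\varphi(z')^2}2\le\frac4k\,\E\varphi(\xi_1)^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{LemLevel}
Let $f$ be a function of independent variables $(y_b)_{b\in[R]}$ whose values are positive semidefinite matrices of trace at most one. Assume that $\E f\preceq I/k$, and that $\|f^b\|_F^2\le\gamma$ everywhere, for all $b$. Then $\omega=\sum_b\|f^b\|_2^2$ satisfies $\omega\le(3/k+\gamma)^{1/3}$.
\end{lemma}
\begin{proof}
Let $Z=\sum_bf^b$ and $\Sigma=\E Z^2=\sum_b\E(f^b)^2$, so that $\Tr\Sigma=\omega$. For a fixed vector $x$, the function $Zx$ is the degree one part of $fx$. Hence $\Sigma\preceq\E f^2\preceq\E f\preceq I/k$. Since $f\succeq0$ and $\Tr f\le1$,
\[
\omega=\E\Tr(fZ)\le\E\|Z\|_{\mathrm{op}}\le(\E\Tr Z^4)^{1/4}.
\]
The $f^b$ are independent and centered, and $\Tr(ABAB)\le\Tr(A^2B^2)$ for symmetric $A$ and $B$. Expanding the fourth power gives
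\[
\E\Tr Z^4\le\sum_b\E\Tr(f^b)^4+3\sum_{b\ne b'}\E\Tr\big((f^b)^2(f^{b'})^2\big)\le\gamma\omega+3\Tr\Sigma^2\le(\gamma+3/k)\,\omega .
\]
Thus $\omega^4\le(\gamma+3/k)\omega$.
\end{proof}

\begin{lemma}\label{LemReg}
For fixed $\delta>0$, a $d$-to-$1$ game can be transformed in polynomial time into one on a regular multigraph, with the same $R$, whose value differs by at most $\delta$.
\end{lemma}
\begin{proof}
Let $\Lambda=\lceil|E|^2/\delta\rceil$. Replace each vertex by as many copies as its degree. For each edge $e=(u,v)$, join every copy of $u$ to every copy of $v$ by an edge with bijection $\beta_e$ and weight $\Lambda/(\deg u\,\deg v)$. Every copy now has total weight $\Lambda$. The weighted value equals the original value, since a labeling of the copies acts as a randomized labeling of the original vertices.

By the integrality of flows, the weights can be rounded up or down to integers while keeping every degree equal to $\Lambda$. There are at most $|E|^3$ weights and their sum is $|E|\Lambda$, so the value changes by at most $|E|^2/\Lambda\le\delta$.
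\end{proof}

\end{document}
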